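# SQ-universality for outer automorphisms of generalized Baumslag-Solitar groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a generalized Baumslag-Solitar group. Levitt proved that $\mathrm{Out}(G)$ either contains a non-abelian free group or is virtually nilpotent of class $\le2$. We show that in the first case $\mathrm{Out}(G)$ is SQ-universal: every countable group embeds in one of its quotients. More generally, every subgroup of $\mathrm{Out}(G)$, finitely generated or not, is either SQ-universal or elementary amenable.

## 1. Introduction and statement of results

The outer automorphism group of $BS(m,n)=\langle a,t\mid ta^mt^{-1}=a^n\rangle$ is finite for $(m,n)=(2,3)$, and is not even finitely generated for $(m,n)=(2,4)$ [11]. Clay [9] described $\mathrm{Out}(BS(2,4))$ as an amalgam of a finite group and a group containing the Prüfer group $\mathbb Z[\frac12]/\mathbb Z$ with index 2. The conjugates of this Prüfer group generate a subgroup of finite index, so $\mathrm{Out}(BS(2,4))$ has very few finite quotients. However, it is acylindrically hyperbolic [26], hence *SQ-universal* [13]: every countable group embeds in one of its quotients.

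We show that this is a general phenomenon. A *GBS group* is the fundamental group of a finite graph of groups whose vertex and edge groups are infinite cyclic. Levitt [21, Theorem 1.6] proved that its outer automorphism group contains $F_2$ or is virtually nilpotent of class $\le 2$.

**Theorem 1.1.** *If $G$ is a GBS group, then $\mathrm{Out}(G)$ is either virtually nilpotent of class $\le2$ or SQ-universal.*

By [21, Section 8], one can decide from the graph of groups which case occurs.

### Subgroups

Theorem 1.1 follows from Levitt's theorem and our main result.

**Theorem 1.2.** *Let $G$ be a GBS group, and let $E$ be any subgroup of $\mathrm{Out}(G)$. The following are equivalent:*

1. *$E$ is SQ-universal;*
2. *$E$ contains $F_2$;*
3. *$E$ is not elementary amenable.*

**Corollary 1.3.** *If a countable group $\Gamma$ has only countably many normal subgroups, every homomorphism $\Gamma\to\mathrm{Out}(G)$ has elementary amenable image. The image is finite if $\Gamma$ is an irreducible lattice in a connected semisimple Lie group of real rank $\ge2$, with finite center and no compact factor.*

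### Earlier work

Non-solvable GBS groups are themselves SQ-universal [8]. Alternatives involving SQ-universality are known for subgroups of mapping class groups [13] and for outer automorphism groups of right-angled Artin groups [18]. For $\mathrm{Out}(F_n)$, the statement about lattices is due to Bridson and Wade [7].

Since $\mathrm{Out}(F_n)$ embeds in $\mathrm{Out}(F_n\times\mathbb Z)$, free groups have to be treated first. There we rely on work of Handel-Mosher [19, 20] and Guirardel-Horbez [16], and on a method of Genevois-Horbez [14].

### Outline

If $c$ is a nontrivial element of a vertex group, its centralizer modulo $\langle c\rangle$ is a graph of finite cyclic groups. This graph may be infinite. Simplifying the parts where the groups are large gives a finite graph of groups $W$, whose vertex groups may contain Prüfer groups.

The elements of a given prime order $p$ in $W$ generate a free product of copies of $\mathbb Z/p$. Killing all but finitely many factors leads to automorphisms of virtually free groups. There are infinitely many ways of doing this, and $E$ permutes them. The main point is that a suitable free subgroup of $E$ sees only finitely many essentially different ones (Lemma 4.3), so they can be handled simultaneously.

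Section 2 contains criteria for SQ-universality. Section 3 treats free groups, and Section 4 the groups $W$. Theorem 1.2 is proved in Section 5, and Corollary 1.3 in Section 6.

## 2. Basic facts about SQ-universality

A group is *small* if it does not contain $F_2$. Smallness is preserved by subgroups, quotients, extensions and directed unions. We write $i_g$ for conjugation by $g$, and $H^{(d)}$ for the $d$-th derived subgroup.

Two elementary facts will be used often. Automorphisms which are trivial on a given normal subgroup and on the quotient commute with each other. A homomorphism from $F_2$ to a free group is injective unless its image is abelian.

Throughout, $S$ denotes an arbitrary countable simple group containing $F_2$. Every countable group embeds in such a group [22, Section IV.3]. A copy of $S$ survives in any quotient by a small normal subgroup.

**Definition.** Let $M\lhd E$. The pair $(E,M)$ is *SQ-universal* if, for every $S$, there is $K\subset M$, normal in $E$, such that $M/K$ contains $S$. A group has *property* (Q) if $(E,M)$ is SQ-universal for all its subgroups $M\lhd E$ with $M$ not small.

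A pair is SQ-universal if some homomorphic image of it is. The converse holds when the kernel is small. Thus (Q) passes to subgroups and to quotients by finite normal subgroups.

### Intersections of kernels

Let $K\subsetneq M$ be normal in $E$. We call $K$ *$S$-maximal* if $J/K$ contains $S$ whenever $J\lhd E$ and $K\subsetneq J\subset M$. The next lemma is a relative form of an argument in [23].

**Lemma 2.1.**

1. *If $K_0\lhd E$ and $M/K_0$ contains $S$, then $K_0$ lies in an $S$-maximal subgroup.*
2. *If $K_1,\dots,K_r$ are $S$-maximal, then $M/\bigcap K_i$ contains $S$.*
3. *If $E'\subset E$ has finite index and $(E',M\cap E')$ is SQ-universal, so is $(E,M)$.*

*Proof.* For (1), use Zorn's lemma to find $K\supset K_0$ maximal such that the given copy of $S$ embeds in $M/K$.

For (2), assume that no $K_i$ is redundant, and put $J=M\cap K_2\cap\dots\cap K_r$. Then $J/(J\cap K_1)\simeq JK_1/K_1$ contains $S$.

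For (3), we may assume that $E'$ is normal, since $S$ has no proper subgroup of finite index. Take an $S$-maximal subgroup for $(E',M\cap E')$, and apply (2) to its $E$-conjugates. ∎

**Lemma 2.2.** *Let $E$ act on a set $\Omega$, with $M\lhd E$ acting trivially. For each $\omega\in\Omega$, let $\rho_\omega$ be a homomorphism from the stabilizer $E_\omega$ to a group with property* (Q). *Suppose that the groups $K_\omega=M\cap\ker\rho_\omega$ satisfy $K_{e\omega}=eK_\omega e^{-1}$.*

*If a subgroup $F\subset M$ lies in all but finitely many $K_\omega$, and some $\rho_\omega(F)$ is not small, then $E$ is SQ-universal.*

*Proof.* We may assume that $\bigcap K_\omega$ is trivial. For finite $\Sigma\subset\Omega$, let $M_\Sigma=M\cap\bigcap_{\omega\notin\Sigma}K_\omega$. Choose $\Sigma$ of least cardinality such that $M_\Sigma$ is not small. The groups $M_{\Sigma'}$ with $|\Sigma'|<|\Sigma|$ are small and normal in $M$, so they generate a small normal subgroup $J$ of $E$.

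Let $E_\Sigma$ be the stabilizer of the set $\Sigma$. Some $\rho_\omega(M_\Sigma)$ with $\omega\in\Sigma$ is not small, and $E_\Sigma\cap E_\omega$ has finite index in $E_\Sigma$. By (Q) and Lemma 2.1, there is $K\subset M_\Sigma$, normal in $E_\Sigma$, such that $M_\Sigma/K$ contains $S$.

The normal closure of $K$ in $E$ is $KK'$, where $K'$ is generated by the groups $eKe^{-1}$ with $e\notin E_\Sigma$. For such $e$ we have $[M_\Sigma,M_{e\Sigma}]\subset M_{\Sigma\cap e\Sigma}\subset J$. Thus $M_\Sigma\cap K'$ is abelian modulo $J$, hence small. The map $M_\Sigma/K\to E/KK'$ therefore has small kernel. ∎

### Symmetric automorphisms

Let $\mathbf F$ be a free group with a given basis, possibly infinite. An automorphism is *symmetric* if it permutes the conjugacy classes of the cyclic groups generated by basis elements. Let $\Pi$ be the set of maps $\mathbf F\to F_2=\langle a,b\rangle$ sending two basis elements to $a^{\pm1},b^{\pm1}$ and killing the others.

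**Lemma 2.3.** *Let $f_1,\dots,f_k:F_2\to\mathbf F$ be homomorphisms such that some $\pi f_i$, with $\pi\in\Pi$, has non-abelian image. There is $K\lhd\mathbf F$, invariant under symmetric automorphisms, such that $F_2/\bigcap f_i^{-1}(K)$ contains $S$.*

*Proof.* An automorphism of $F_2$ which is trivial on the abelianization is inner. So, if $\alpha$ is symmetric and $\pi\in\Pi$, then $\pi\alpha$ is an element of $\Pi$ followed by an inner automorphism. It follows that $K=\bigcap_{\pi\in\Pi}\pi^{-1}(K_0)$ is invariant for every $K_0\lhd F_2$.

Only finitely many of the maps $\pi f_i$ have non-abelian image. Call them $h_1,\dots,h_r$. They are injective. Let $F\subset[F_2,F_2]$ be a subgroup of rank 2. All the other maps $\pi f_i$ are trivial on $F$.

By Ol'shanskii [24], given finitely many non-abelian subgroups of $F_2$, there is a non-elementary hyperbolic quotient of $F_2$ onto which they all map. Such a quotient is SQ-universal [25]. By Lemma 2.1(1), there is therefore an $S$-maximal $K_0\lhd F_2$ with $h_j(F)K_0=F_2$ for all $j$. The groups $F\cap h_j^{-1}(K_0)$ are $S$-maximal in $F$, and Lemma 2.1(2) applies. ∎

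Symmetric automorphisms will come from *projection data* [1]. These consist of a set $\mathbf Y$ of metric spaces, and subsets $\pi_Y(X)\subset Y$ for $X\ne Y$. Setting $d_Y(X,Z)=\operatorname{diam}(\pi_Y(X)\cup\pi_Y(Z))$, one requires that, for some $\theta$:

- (P1) $d_Y(X,X)\le\theta$;
- (P2) if $d_Y(X,Z)>\theta$, then $d_X(Y,Z)\le\theta$;
- (P3) given $X,Z$, only finitely many $Y$ satisfy $d_Y(X,Z)>\theta$.

The following is the cyclic case of the Clay-Mangahas-Margalit theorem on spinning families.

**Lemma 2.4** ([10, Theorem 1.6]; see also [3]). *Let $E$ act on projection data. For each $Y$, let $g_Y\in E$ be an element of infinite order fixing $Y$, with $\langle g_{eY}\rangle=e\langle g_Y\rangle e^{-1}$. Suppose that $d_Y(X,g_Y^kX)\to\infty$ as $|k|\to\infty$, uniformly in $X\neq Y$.*

*For $L$ large, the group $\mathbf F$ generated by all the $g_Y^L$ is free on those with $Y$ in a suitable set of representatives of $\mathbf Y/\mathbf F$. In particular, $E$ acts on $\mathbf F$ by symmetric automorphisms.*

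## 3. Free groups

Let $V$ be a free product of finitely many cyclic groups, not virtually cyclic. We identify $V$ with $\mathrm{Inn}(V)$.

A *free splitting* is a minimal nontrivial action of $V$ on a simplicial tree, without inversions and with trivial edge stabilizers. It is a *Grushko tree* if vertex stabilizers are finite. An element is *non-simple* if it is hyperbolic in every free splitting.

In a free splitting, the overlap of the axes of two non-commuting elements is at most the sum of their translation lengths. Otherwise a commutator would fix an edge.

### Inner automorphisms

Let $g$ be non-simple, with fixed points $g^\pm\in\partial V$. For a Grushko tree $T$, let $p_T:\partial V\setminus\{g^\pm\}\to\mathbb R$ be the projection to the axis of $g$, scaled so that $g$ translates by 1. It is defined up to an additive constant.

The next lemma is a form of the "persistence of long intersections" of Genevois and Horbez [14]. Its use to build projection data is also their idea.

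**Lemma 3.1.** *For all Grushko trees $T,T'$ and all $\xi,\eta$, the numbers $p_T(\xi)-p_T(\eta)$ and $p_{T'}(\xi)-p_{T'}(\eta)$ differ by at most 5.*

*Proof.* Choose an equivariant map $T\to T'$. After subdividing and collapsing edges of $T$, it sends edges to edges. Subdivide both trees at midpoints, and call the source $T_0$. The axis has been changed by a monotone map commuting with $g$, which changes $p(\xi)-p(\eta)$ by at most 1.

Vertices now have two types, original vertices and midpoints. A pair of adjacent edges is an *illegal turn* if they have the same image in $T'$. Define $T_{i+1}$ by identifying the two edges of every illegal turn of $T_i$. The number of edge orbits drops at each step, and the process ends with $T'$.

The illegal turns of $T_i$ all occur at vertices of one type, which we call *active*. This type alternates with $i$. Active vertices are not identified with each other in $T_{i+1}$. Given a line in $T_i$, the line in $T_{i+1}$ with the same ends is obtained from its image by deleting a spur at each illegal turn. In particular:

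$(*)$ an active vertex of $T_i$ lying on the new line lay on the old line.

Let $j$ be the first index such that the axis of $g$ in $T_j$ has no illegal turn. An illegal turn of the axis in $T_{i+1}$ can only occur at the foot of a deleted spur. We can therefore choose vertices $v_0,\dots,v_j$ on the successive axes so that, for $i<j$, there is an illegal turn at $v_i$ and $v_{i+1}$ is the foot of its spur. Use $v_i$ as the origin for $p_i=p_{T_i}$.

If $p_{i+1}(\xi)>0$, the vertex following $v_{i+1}$ on the axis lies on the line $(g^-,\xi)$. By $(*)$ we get $p_i(\xi)>0$. The same argument applies with the opposite sign, and at every translate $g^kv_i$. So $p_0(\xi)\in[k,k+1]$ implies $p_j(\xi)\in[k,k+1]$ for $k\in\mathbb Z$. Hence $|p_j-p_0|\le1$.

Now replace $T_j$ by its minimal subtree and continue folding. The axis embeds in $T'$, so its translation length $\ell$ no longer changes. It meets every edge orbit because $g$ is non-simple, so at most $\ell$ steps remain. By $(*)$, each step moves the projection of $\xi$ by at most one edge. Thus $p(\xi)$ changes by at most 1. The total error is at most $1+2+2$. ∎

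**Proposition 3.2.** *Let $M\lhd E\subset\mathrm{Aut}(V)$ with $M\subset V$, and let $g_1,\dots,g_k\in M$ be non-simple. There is a free group $\mathbf F\subset M$, normal in $E$, with a basis such that:*

1. *$E$ acts on $\mathbf F$ by symmetric automorphisms;*
2. *each $g_i$ has a nontrivial power which is conjugate in $\mathbf F$ to a power of a basis element.*

*Proof.* Let $\mathbf Y$ be the set of $E$-translates of the pairs $\{g_i^\pm\}$. For $Y\in\mathbf Y$, let $g_Y$ generate the subgroup of $M$ fixing both points of $Y$. We view $Y$ as the space $\partial V\setminus Y$, in which distinct points $\xi,\eta$ are at distance $1+\sup_T|p_T(\xi)-p_T(\eta)|$, with $p_T$ defined by $g_Y$. By Lemma 3.1, any single tree computes this distance up to 6. Put $\pi_Y(X)=X$. These data are $E$-equivariant.

As there are finitely many orbits, there is $\ell_0$ such that each $g_X$ has length at most $\ell_0$ in some Grushko tree. In that tree, the axes of $g_X$ and $g_Y$ overlap in at most $\ell_0+1$ periods of $g_Y$. So $d_Y(X,X)\le\theta_0=\ell_0+7$.

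Now fix a tree, and suppose $d_Y(X,Z)>\theta=2\theta_0+7$. Then the axis of $g_Y$ shares more than one period with the bridge between the axes of $g_X$ and $g_Z$. This gives (P3), by properness of the action. It also shows that the projection of $Z$ to the axis of $g_X$ lies between the projections of the two points of $Y$. So $d_X(Y,Z)\le\theta_0+6$, which gives (P2).

Since $d_Y(X,g_Y^kX)\ge|k|$, Lemma 2.4 applies. ∎

**Proposition 3.3.** *If $M\lhd E\subset\mathrm{Aut}(F_n)$ and $M$ is a non-abelian subgroup of $F_n$, then $(E,M)$ is SQ-universal.*

*Proof.* Write $A(a)$ for the smallest free factor containing $a$. Choose $a\in M$ with $A(a)$ of maximal rank. We claim that $M\subset A(a)$.

Assume $A(a)\ne F_n$. Let $m\in M$ and $a'=mam^{-1}$. If $a'$ commutes with $a$, so does $m$, and $m\in A(a)$. Otherwise put $g=a^3a'^3$, and consider a free splitting with vertex group $A(g)$. If $a$ were hyperbolic, or if $a,a'$ fixed different vertices, then $g$ would be hyperbolic (in the first case by the bound on overlaps). So $a,a'\in A(g)$. By maximality $A(a)=A(g)=A(a')$. Hence $m$ normalizes $A(a)$, and $m\in A(a)$.

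Thus $A(a)$ is the smallest free factor containing $M$, and is $E$-invariant. Restricting to it, we may assume that $a$ is non-simple. The group $\mathbf F$ given by Proposition 3.2 is nontrivial and normal in $M$, so it is non-abelian. Apply Lemma 2.3 to the inclusion of two basis elements. ∎

### Outer automorphisms

We use the terminology of [19, 20]. Let $IA_n(3)$ be the kernel of $\mathrm{Out}(F_n)\to GL_n(\mathbb Z/3)$.

- **(F1)** Small subgroups of $\mathrm{Out}(F_n)$ are virtually abelian [4, 5], and those of $IA_n(3)$ are abelian. An element of $IA_n(3)$ fixes each periodic conjugacy class of free factors, and its restriction is again trivial on homology mod 3 (see [20, Introduction]).
- **(F2)** If $\Lambda$ is an attracting lamination, there is a homomorphism $\mathrm{Stab}(\Lambda)\to\mathbb Z$ which is positive exactly on the elements having $\Lambda$ as an attracting lamination [4, Part I, Corollary 3.3.1].

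A proper free factor system $\mathcal F$ is *sporadic* if it is the system of vertex groups of a one-edge free splitting. Suppose that it is not. Below, *irreducible* means fully irreducible relative to $\mathcal F$.

- **(F3)** A subgroup preserving $\mathcal F$ either contains an irreducible element or virtually preserves a larger proper free factor system. The irreducible elements are the loxodromic isometries of the hyperbolic graph $FF$ of free factors relative to $\mathcal F$ [16].
- **(F4)** In the group of elements restricting trivially to the factors of $\mathcal F$, stabilizers of points of $\partial FF$ are amenable. Indeed, the action is Borel amenable ([6, Theorem 6.4], [17, Proposition 7.2]).
- **(F5)** An irreducible $\phi$ has exactly one attracting lamination $\Lambda_\phi$ not carried by $\mathcal F$. Every conjugacy class not carried by $\mathcal F$, except possibly the powers of one class, is weakly attracted to $\Lambda_\phi$ ([19, Parts III and IV]; see [15, Section 7]). Hence a non-cyclic $\phi$-invariant free factor is carried by $\mathcal F$ or carries $\Lambda_\phi$.
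- **(F6)** Let $K\subset IA_n(3)$ have $\mathcal F$ as a maximal invariant proper system. Suppose that its elements have infinitely many attracting laminations, and that its restrictions to invariant proper free factors are abelian. Then $K$ acts non-elementarily on the free splitting complex $FS$. It contains an irreducible $\phi$ which is loxodromic on $FS$, equivalently such that $\Lambda_\phi$ fills $F_n$ [20, Theorem B].
- **(F7)** Let $n\ge3$ and let $E\subset IA_n(3)$ preserve $\mathcal F$. Let $\phi\in E$ be irreducible and trivial on the factors of $\mathcal F$, with $\Lambda_\phi$ filling. Then $\phi$ is WWPD for the action of $E$ on $FS$ [20, WWPD Construction Theorem]. Consequently the $E$-translates of its quasi-axis, indexed by their pairs of endpoints, form projection data [2, Section 2].

**Theorem 3.4.** *$\mathrm{Out}(F_n)$ has property* (Q).

*Proof.* We argue by induction on $n$. Let $M\lhd E$ with $M$ not small. By Lemma 2.1 we may assume $E\subset IA_n(3)$. The group $IA_2(3)$ is free of finite rank, so Proposition 3.3 applies to it. Let $n\ge3$.

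If the restriction of $M$ to some $E$-invariant proper free factor is not small, we use induction. Otherwise all these restrictions are abelian by (F1). Replacing $M$ by $[M,M]$, we may assume that they are trivial. Let $\mathcal F$ be a maximal $E$-invariant proper free factor system.

If $\mathcal F$ is sporadic, $E$ preserves the corresponding one-edge splitting. Fix an edge, with endpoint stabilizers $A,B$. After passing to a subgroup of index at most 2, each element of $E$ has a unique representative fixing this edge. This embeds $E$ in $\mathrm{Aut}(A)\times\mathrm{Aut}(B)$, and $M$ in $\mathrm{Inn}(A)\times\mathrm{Inn}(B)$. Proposition 3.3 applies to one of the two projections.

Suppose that $\mathcal F$ is not sporadic.

*Claim. If $K\subset M$ is not small and is normalized by an irreducible $\psi$, then $K$ contains an irreducible element, and its elements have infinitely many attracting laminations.*

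By (F4), the fixed points of $\psi$ in $\partial FF$ have infinite $K$-orbits. So some $\theta\in K$ moves this pair off itself. Then $\psi^k\theta\psi^{-k}\theta^{-1}\in K$ is loxodromic for $k$ large. If there were only finitely many laminations, (F2) would give a finite index subgroup $K_1\subset K$ such that no element of $[K_1,K_1]$ has an attracting lamination. But $[K_1,K_1]$ contains an irreducible element, by what we just proved. This establishes the claim.

By (F1) and (F3), the claim applies to $M$. Suppose that $M$ has a non-abelian restriction to an $M$-invariant proper free factor. By (F5), this factor carries $\Lambda_\phi$ for every irreducible $\phi\in M$. The smallest free factor system carrying all these laminations is then proper and $E$-invariant. So $M$ restricts trivially to its factors, which is impossible since one of them carries $\Lambda_\phi$.

Therefore (F6) gives an irreducible $\phi\in M$ with $\Lambda_\phi$ filling. Let $K\subset M$ be the subgroup fixing both endpoints of $\phi$ in $\partial FS$. Its restrictions to invariant proper free factors are abelian by (F5). If $K$ were not small, the claim and (F6) would make it non-elementary on $FS$. So $K$ is small.

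An element $\theta\in E$ preserving the pair of endpoints of $\phi$ normalizes $K$. Thus $\langle K,\theta\rangle$ is small, and $\theta$ commutes with $\phi$ by (F1). By (F7), we may now apply Lemma 2.4 to the $E$-conjugates of $\phi$. The resulting $\mathbf F\subset M$ is non-abelian, since $M$ does not preserve the pair of endpoints. Lemma 2.3 completes the proof. ∎

**Corollary 3.5.** *$\mathrm{Aut}(F_n)$ and $\mathrm{Out}(V)$ have property* (Q).

*Proof.* The first group embeds in $\mathrm{Out}(F_{n+1})$. If $\Phi\subset V$ is a characteristic free subgroup of finite index, then $\mathrm{Aut}(V)/\Phi$ embeds in $\mathrm{Out}(\Phi)$ and maps onto $\mathrm{Out}(V)$ with finite kernel. ∎

We also need a bound on derived length which does not depend on the number of factors.

**Lemma 3.6.** *Let $R$ be a free product of finitely many copies of $\mathbb Z/p$, with $p$ prime. Let $A\subset\mathrm{Aut}(R)$ act trivially on $R^{ab}$. If the image of $A$ in $\mathrm{Out}(R)$ is small, then $A^{(2p+3)}\subset\mathrm{Inn}(R)$.*

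*Proof.* Let $\Phi$ be the kernel of a map $R\to\mathbb Z/p$ which is injective on each factor. It is free, and the image of $A$ in $\mathrm{Out}(\Phi)$ is small, hence virtually abelian.

Let $t$ be a generator of $R/\Phi$, acting on $\Phi^{ab}$. The group $A$ commutes with $t$, and acts trivially on $\Phi^{ab}/(t-1)=\Phi/[R,R]$. Since $(t-1)^{2p}\equiv0$ mod $p^2$, the group $A^{(2p)}$ acts trivially on $\Phi^{ab}/p^2$.

The congruence subgroup of level $p^2$ has unique roots, by the $p$-adic logarithm, so its virtually abelian subgroups are abelian. Thus $A^{(2p+1)}$ acts trivially on $\Phi^{ab}$. By (F1), $A^{(2p+2)}$ acts on $\Phi$ by inner automorphisms. Its image in $\mathrm{Out}(R)$ is therefore abelian. ∎

## 4. Graphs of groups with finite edge groups

A group $W$ is *admissible* if it is given as the fundamental group of a finite graph of groups with finite edge groups, and with vertex groups $W_v=A_v\times P_v$, where $A_v\subset\mathbb Q/\mathbb Z$ and $P_v$ is free. Either factor may be trivial or infinitely generated.

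Let $R_m=R_m(W)$ be the characteristic subgroup generated by the elements of order dividing $m$. The quotient $W/R_m$ is admissible: one divides each vertex and edge group by its $m$-torsion. Note that $R_{mn}/R_n=R_m(W/R_n)$.

An automorphism has *level $m$* if it is trivial on $W/R_m$ and agrees on each vertex group with conjugation by an element of $R_m$. These automorphisms form a group.

**Proposition 4.1.** *For each $m\geq1$ there is $\delta(m)$ with the following property. Let $W$ be admissible, and suppose that $E\subset\mathrm{Out}(W)$ is not SQ-universal. Let $H$ be the group of automorphisms of level $m$ whose outer class is in $E$. Then $H^{(\delta(m))}\subset\mathrm{Inn}(W)$.*

The proof is by induction on $m$, the case $m=1$ being trivial. Fix a prime $p\mid m$, and write $\delta'=\delta(m/p)$, $R=R_p$, $\bar W=W/R$.

### Reduction to a free product

Let $T$ be the Bass-Serre tree of $W$, and $\bar T=T/R$ that of $\bar W$. Let $I$ be the set of $R$-conjugacy classes of subgroups of order $p$. The fixed trees of the subgroups in a class $i\in I$ project onto a subtree $\bar T_i$. These subtrees are disjoint, since a vertex group has at most one subgroup of order $p$. Therefore:

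$(**)$ a subgroup of $\bar W$ fixing two elements of $I$ is finite.

A lift of $\bar T$ to $T$ gives a decomposition $R=\ast_{i\in I}\,x_i$, with $x_i$ a subgroup in the class $i$. Let $H_0\subset H$ be the subgroup acting trivially on $\bar W$ and on $R^{ab}$.

**Lemma 4.2.** *$H^{(2\delta'+3)}\subset H_0\cdot\mathrm{Inn}(W)$.*

*Proof.* By induction, $H^{(\delta')}$ acts on $\bar W$ by inner automorphisms. The conjugating elements are central modulo $R_m$, so $H^{(\delta'+1)}$ acts by conjugations by elements of $R_m/R$. Thus $H^{(\delta'+1)}\subset H_1\cdot\mathrm{Inn}(W)$, where $H_1\subset H$ is the subgroup acting trivially on $\bar W$. It suffices to show that $H_1^{(\delta'+1)}$ acts trivially on $I$, since it then acts diagonally on $R^{ab}$.

Let $x$ be a subgroup of order $p$, and let $C\subset\bar W$ be the stabilizer of $[x]\in I$. It is the image of the normalizer of $x$. For $\varphi\in H_1$ we have $\varphi(x)=rxr^{-1}$ with $r\in R_m$. The actions of $H_1$ and $\bar W$ on $I$ commute. So the elements $\bar r$ obtained in this way form a group $J$ normalizing $C$, and $H_1$ acts on $\bar W\cdot[x]$ through a group isomorphic to $JC/C$. If $C$ is infinite, then $J\subset C$ by $(**)$.

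Suppose that $C$ is finite. A finite index subgroup $E'\subset E$ preserves the conjugacy class of $x$. Those representatives of elements of $E'$ which preserve $x$ induce a group $\hat E\subset\mathrm{Aut}(\bar W)$. Modulo the finite group of conjugations by $C$, it is a quotient of $E'$. So $\hat E$ is not SQ-universal. It contains $i_{\bar r}^{-1}$, which is induced by $i_r^{-1}\varphi$.

Extension by the identity embeds $\mathrm{Aut}(\bar W)$ in $\mathrm{Out}(\bar W*\mathbb Z)$. The group $\bar W*\mathbb Z$ is admissible, and the extension of $i_{\bar r}$ has level $m/p$. By induction, $J^{(\delta')}$ is central in $\bar W$. So $J^{(\delta'+1)}$ is trivial. ∎

### Finite sets of factors

For finite $\sigma\subset I$, let $\pi_\sigma:R\to R_\sigma$ be the quotient killing the $x_i$ with $i\notin\sigma$. We also view $R_\sigma$ as the subgroup generated by the $x_i$ with $i\in\sigma$. The group $H_0$ acts on each quotient $R_\sigma$. Put
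$$R^l=\bigcap_{|\sigma|\le l}\ker\pi_\sigma,\qquad W_l=W/R^l.$$
The subgroup $R^l$ is characteristic in $W$. If $r\in R^{l-1}$ and $|\sigma|=l$, then $\pi_\sigma(r)=1$ unless every $x_i$ with $i\in\sigma$ occurs in $r$. So $\pi_\sigma(r)=1$ for all but finitely many such $\sigma$.

**Lemma 4.3.** *Let $l\ge2$, and let $F\subset H_0$ be a finitely generated group acting trivially on $W_{l-1}$. Consider the actions of $F$ on the groups $R_\sigma$ with $|\sigma|=l$.*

1. *They are trivial for $\sigma$ outside finitely many $W$-orbits.*
2. *They fall into finitely many isomorphism classes.*

*Proof.* We first show that any $\varphi\in F$ agrees on any infinite vertex group $W_v$ with some $i_r$, where $r\in R^{l-1}$.

Start with $r\in R_m$. Then $\bar r$ centralizes the infinite group $\bar W_v$, so lies in its center. Multiplying $r$ by a central element of $W_v$, we may assume $r\in R$.

Use a lift of $\bar T$ through $v$. For a subtree $Z\subset\bar T$ containing $\bar v$, let $R_Z$ be generated by the $x_i$ such that $\bar T_i$ meets $Z$. It is the stabilizer in $R$ of the component through $v$ of the preimage of $Z$. Hence $aR_Za^{-1}=R_{aZ}$ for $a\in W_v$.

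Choose $Z$ finite with $r\in R_Z$. As edge groups are finite, there is $a\in W_v$ with $aZ\cap Z=\{\bar v\}$. The groups $R_Z$ and $R_{aZ}$ have no factor $x_i$ in common, except $x=W_v\cap R$ if this group is nontrivial. Since $\varphi$ is trivial on $W_{l-1}$, we have $r\equiv ara^{-1}$ mod $R^{l-1}$. It follows that $\pi_\sigma(r)\in\pi_\sigma(x)$ whenever $|\sigma|<l$. Multiply $r$ by an element of $x$ so that its $x$-component in $R^{ab}$ vanishes. Then $r\in R^{l-1}$, as required.

Now let $b_\varphi(g)=\varphi(g)g^{-1}\in R^{l-1}$. We have $\varphi\, i_g=i_{b_\varphi(g)}\,i_g\,\varphi$. So the isomorphism $R_\sigma\to R_{g\sigma}$ induced by $i_g$ is $F$-equivariant as soon as
$$\pi_{g\sigma}(b_\varphi(g))=1\quad\text{for each generator }\varphi\text{ of }F.\tag{1}$$

The group $W$ is generated by a finite symmetric set $B$ and finitely many infinite vertex groups $W_j$. On $W_j$ we have $b_\varphi(g)=r\cdot gr^{-1}g^{-1}$, with $r=r_{\varphi,j}\in R^{l-1}$. Let $\Sigma$ be the finite set of all $\sigma$ of size $l$ such that $\pi_\sigma$ is nontrivial on some $r_{\varphi,j}$ or some $b_\varphi(g)$, with $g\in B$ and $\varphi$ a generator. Then (1) holds whenever $g\in B\cup\bigcup W_j$ and $\sigma,g\sigma\notin\Sigma$.

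If the orbit of $\sigma$ misses $\Sigma$, then $F$ fixes the generators of $W/\bigcap_{w\in W}\ker\pi_{w\sigma}$. So it acts trivially on $R_\sigma$. This proves the first assertion.

Join $\sigma$ to $g\sigma$ by an edge for each $g\in B\cup\bigcup W_j$. In an orbit meeting $\Sigma$, any $\sigma\notin\Sigma$ can be joined, avoiding $\Sigma$, to the finite set $B\Sigma$ or to one of the finitely many complete subgraphs $W_j\sigma_0\setminus\Sigma$, with $\sigma_0\in\Sigma$. The isomorphism class is constant along such paths and on such subgraphs. ∎

**Lemma 4.4.** *The image of $H_0$ in each $\mathrm{Out}(R_\sigma)$ is small.*

*Proof.* If a subgroup of $H_0$ acts on $W_l$ by inner automorphisms, the conjugating elements are central modulo $R$. Its derived subgroup therefore acts by conjugations by elements of $R$.

Suppose the lemma is false. By this remark, the image of $H_0$ in some $\mathrm{Out}(W_l)$ is not small. Take $l$ minimal. We have $l\ge2$, because $H_0$ acts on $W_1$ through an abelian group. Applying the remark to $W_{l-1}$ and composing with conjugations by $R$, we find a free group $F\subset H_0$ of rank 2 which acts trivially on $W_{l-1}$ and embeds in $\mathrm{Out}(W_l)$.

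From now on $\sigma$ has size $l$. Let $\tilde E$ be the preimage of $E$ in $\mathrm{Aut}(W)$, and let $\tilde M\lhd\tilde E$ be the subgroup acting trivially on $W_{l-1}$. We show that $E$ is SQ-universal, a contradiction.

*Case 1: the image of $F$ in some $\mathrm{Out}(R_\sigma)$ is not small.* Let $\Omega$ be the set of $W$-orbits of sets $\sigma$, and let $M$ be the image of $\tilde M$ in $E$. If $\omega$ is the orbit of $\sigma$, each element of $E_\omega$ has a representative preserving $\sigma$. The stabilizer of $\sigma$ in $\bar W$ is finite by $(**)$. We thus get a homomorphism $\rho_\omega$ from $E_\omega$ to the quotient of a subgroup of $\mathrm{Out}(R_\sigma)$ by a finite normal subgroup. This target has property (Q), by Corollary 3.5 or because it is finite. The kernels are permuted by $E$. By Lemma 4.3(1), Lemma 2.2 applies.

*Case 2: all these images are small.* By Lemma 3.6, after replacing $F$ by a subgroup of rank 2, we may assume that $F$ acts on each $R_\sigma$ by inner automorphisms, through a homomorphism $u_\sigma:F\to[R_\sigma,R_\sigma]$. The target is free. After one more replacement, each $u_\sigma$ is injective or trivial.

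The image of $u_\sigma$ is killed by $\pi_{\sigma'}$ for every $\sigma'\subsetneq\sigma$. This is clear if $|\sigma'|\le1$. Otherwise it holds because $F$ acts trivially on the centerless group $R_{\sigma'}$. On the other hand, a proper free factor of $R_\sigma$ embeds in some $R_{\sigma'}$, since a complementary factor contains a subgroup of order $p$. So all nontrivial elements of $u_\sigma(F)$ are non-simple.

Infinitely many $u_\sigma$ are injective. Otherwise, for $\varphi\in F$, let $r\in R$ be the product of the nontrivial elements $u_\sigma(\varphi)$. Then $i_r^{-1}\varphi$ is trivial on every $R_\sigma$, hence on $R/R^l$. It is also trivial on $\bar W$. So $F$ would have abelian image in $\mathrm{Out}(W_l)$.

Let $V$ be the free product of $l$ copies of $\mathbb Z/p$. By Lemma 4.3(2), finitely many embeddings $f_1,\dots,f_k:F\to V$, with $k\geq1$, represent the isomorphism classes of injective $u_\sigma$ which occur infinitely often.

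Choose non-commuting $a,b\in F$ such that $f_1(a)$ and $f_1(b)$ have no conjugate nontrivial powers in $V$. (Replace $b$ by $a^nb$ with $n$ large. Its axis then has a long finite overlap with that of $a$, so is not a translate of it.) Apply Proposition 3.2 to $V\lhd\mathrm{Aut}(V)$ and all the elements $f_i(a),f_i(b)$. For a suitable $L$, each $f_i$ maps $\langle a^L,b^L\rangle$ into $\mathbf F$. Moreover $f_1(a^L)$ and $f_1(b^L)$ are conjugate to powers of distinct basis elements. Lemma 2.3 now gives a characteristic subgroup $K\subset V$ such that $F/\bigcap f_i^{-1}(K)$ contains $S$.

Let $K_\sigma\subset R_\sigma$ correspond to $K$. Let $\tilde M_1\subset\tilde M$ consist of the automorphisms which are inner on every $R_\sigma$, and extend $u_\sigma$ to a map $\tilde M_1\to R_\sigma$. Define
$$\tilde K=\{\varphi\in\tilde M_1\mid u_\sigma(\varphi)\in K_\sigma\text{ for all but finitely many }\sigma\}.$$
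This group is normal in $\tilde E$, and $F\cap\tilde K=\bigcap f_i^{-1}(K)$. So $\tilde M_1/\tilde K$ contains $S$.

If $i_w,i_{w'}\in\tilde M_1$, then $[w,w']\in R^{l-1}$, and therefore $i_{[w,w']}\in\tilde K$. The map $\tilde M_1/\tilde K\to\tilde E/(\tilde K\cdot\mathrm{Inn}(W))$ thus has abelian kernel. So $S$ embeds in a quotient of $E$. ∎

*End of the proof of Proposition 4.1.* By Lemmas 4.4 and 3.6, any $\varphi\in H_0^{(2p+3)}$ is inner on every $R_\sigma$. It is then inner on $R$. This is clear if $I$ is finite. Otherwise fix $i\ne j$ in $I$. For $\sigma$ large, the conjugating element is determined by $\varphi(x_i)$ and $\varphi(x_j)$, so it does not depend on $\sigma$.

Since $\varphi$ is trivial on $\bar W$, it follows that $H_0^{(2p+4)}\subset\mathrm{Inn}(W)$. By Lemma 4.2, we may take $\delta(m)=2\delta'+2p+7$. ∎

## 5. Automorphisms of GBS groups

We prove Theorem 1.2. The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear. So let $E\subset\mathrm{Out}(G)$ be a group which is not SQ-universal. We must show that it is elementary amenable. By Lemma 2.1, we may pass to subgroups of finite index.

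If $G$ is solvable, then $\mathrm{Out}(G)$ is virtually abelian or is $GL_2(\mathbb Z)=\mathrm{Out}(F_2)$ [21, Section 2]. Theorem 3.4 and (F1) cover the latter case. So we assume that $G$ is not solvable.

Let $T$ be the Bass-Serre tree of a reduced graph of infinite cyclic groups representing $G$. We recall from [21, Theorem 1.1 and Section 2] that:

- the set of elliptic elements is $\mathrm{Aut}(G)$-invariant;
- any two nontrivial elliptic elements have a common nontrivial power;
- the stabilizer $\mathrm{Out}^T(G)$ of $T$ is virtually abelian.

Let $N$ be the subgroup generated by elliptic elements. The free group $F_b=G/N$ acts freely on the tree $T/N$. As $N$ is a tree of cyclic groups, there is a homomorphism $\tau:N\to\mathbb Q$ which is injective on vertex groups. It is unique up to scaling, so automorphisms of $G$ act on $\tau(N)$ by multiplication by rational numbers. The group $N_0=\ker\tau$ is characteristic, and acts freely on $T$.

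### Pure automorphisms

An automorphism is *pure* if it is trivial on $G/N_0$ and sends each elliptic element to an $N_0$-conjugate. Let $E_*\lhd E$ consist of the classes having a pure representative.

**Lemma 5.1.** *$E/E_*$ is virtually solvable.*

*Proof.* Let $\mathcal X$ be the set of $N$-conjugacy classes of nontrivial elliptic elements. The groups $\mathrm{Aut}(G)$ and $F_b$ act on it, commuting with the power maps. Write $y\preceq x$ if $y=g\cdot x^k$ for some $g\in F_b$ and $k\ne0$. (This preorder is used by Ascari, Casals-Ruiz and Kazachkov in their work on the isomorphism problem for GBS groups.)

Every element of $\mathcal X$ lies below one of finitely many vertex generators. So there are finitely many maximal equivalence classes $O$, and every element lies below one of them. Passing to a finite index subgroup, we assume that $E$ preserves each $O$.

The image of $E$ in $\mathrm{Out}(F_b)$ is virtually abelian, by Theorem 3.4 and (F1). Let $A$ be the group of automorphisms with class in $E$ which are trivial on $F_b$ and on $N/N_0$. The quotient of $E$ by the image of $A$ is virtually solvable.

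We claim that $A$ acts on $\mathcal X$ through an abelian group. Fix $x$ in a maximal class $O$. It suffices to show that $\varphi\psi(x)=\psi\varphi(x)$ for $\varphi,\psi\in A$.

Suppose first that some $g\ne1$ in $F_b$ fixes $x$. The fixed trees of elements of $x$ project onto a $g$-invariant subtree of $T/N$, which contains the axis of $g$. The same holds for $\varphi(x)$. So $x$ and $\varphi(x)$ have representatives in a common vertex group. They have the same image under $\tau$, so $\varphi(x)=x$.

Otherwise $F_b$ acts freely on $O$. Write $\varphi(x)=g_\varphi\cdot x^{k_\varphi}$. It suffices to show that the elements $g_\varphi$ lie in a cyclic group. There are two cases.

- Suppose that $g\cdot x^k=x^{k'}$ for some $g\ne1$, with $x^k\in O$. Applying $\varphi$, we see that $g_\varphi^{-1}gg_\varphi$ and $g$ agree on $x^{kk_\varphi}\in O$. So every $g_\varphi$ commutes with $g$.
- If there is no such relation, each element of $E$ has a representative sending $x$ to a power of $x$, unique up to conjugation by $N$. This defines a homomorphism $E\to\mathrm{Aut}(F_b)$ sending the class of $\varphi$ to $i_{g_\varphi}^{-1}$. Its image is small by Corollary 3.5, so the $g_\varphi$ generate a cyclic group.

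Thus $A^{(1)}$ preserves each $x\in\mathcal X$. It permutes the $N_0$-classes contained in $x$, commuting with the transitive action of the abelian group $N/N_0$. So it acts on them through an abelian group. Its action on $G/N_0$ is abelian too. Hence $A^{(2)}$ consists of pure automorphisms. ∎

### Centralizers

For an elliptic $c\ne1$, let $Z(c)$ be its centralizer and $T^c$ its fixed tree. The *depth* of a vertex or edge $y$ of $T^c$ is the index $[G_y:\langle c\rangle]$. If $y$ and $gy$ lie in $T^c$ and have the same depth, then $g$ normalizes $\langle c\rangle$. So there are finitely many $Z(c)$-orbits of edges of each depth.

**Lemma 5.2.** *Some elliptic $c_0\ne1$ has a conjugacy class with finite $\mathrm{Out}(G)$-orbit.*

*Proof.* Call $c$ *essential* if $Z(c)/\langle c\rangle$ acts on some tree with trivial edge stabilizers and no fixed point. This property is invariant under automorphisms.

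An essential $c$ generates an edge stabilizer of $T$. Otherwise $T^c$ is a point, or all its vertices and edges have nontrivial finite stabilizers in $Z(c)/\langle c\rangle$. These stabilizers fix one and the same vertex in any tree with trivial edge stabilizers, and that vertex is then fixed by the whole group. So there are finitely many conjugacy classes of essential elements.

To find one, we let $Z(c)/\langle c\rangle$ act on the tree obtained from $T^c$ by collapsing all edges of depth $>1$. If some edge group is proper in both adjacent vertex groups, its generator is essential. Otherwise, as the graph is reduced, $G=\langle a,t_1,\dots,t_b\mid t_iat_i^{-1}=a^{q_i}\rangle$ with $b\ge2$. Then $t_1^{-1}t_2^{-1}t_1t_2\in Z(a)$ is hyperbolic, and its axis contains an edge with stabilizer $\langle a\rangle$. So $a$ is essential. ∎

We now assume that $E$ fixes the conjugacy class of $c_0$. Let $c$ be a nontrivial power of $c_0$, let $Z=Z(c)$, and let $n\ge1$.

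A vertex or edge of $T^c$ is *deep* if its depth does not divide $n$. The deep vertices and edges form a subforest. For each component $D$ of this subforest, let $Z_D$ be its stabilizer in $Z$. Define $W(c,n)$ as the quotient of $Z$ by the normal subgroup generated by $c$ and all the groups $Z_D\cap N_0$.

*The group $W(c,n)$ is admissible.* Collapsing the components $D$ expresses $Z$ as a finite graph of groups. Since $Z$ centralizes $N/N_0$, the group $Z_D/\langle c\rangle(Z_D\cap N_0)$ is a central extension of a free group by a subgroup of $\mathbb Q/\tau(c)\mathbb Z$, hence a direct product. The adjacent groups $G_e/\langle c\rangle$ embed in it.

*There is a natural homomorphism $E\to\mathrm{Out}(W(c,n))$.* The deep subforest is the union of the fixed trees of the $k$-th roots of $c$, for $k\nmid n$. Two such trees meet exactly when the roots generate an elliptic subgroup. So automorphisms fixing $c_0$ permute the groups $Z_D$.

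### Finitely generated subgroups of $E_*$

By Lemma 5.1, it remains to show that a finitely generated subgroup of $E_*$ is elementary amenable. Fix a vertex $v_0\in T^{c_0}$. Lift the generators to pure automorphisms which are the identity on $G_{v_0}$, and let $H$ be the group generated by these lifts.

Let $\varphi$ be one of the generators. For $v$ in a set of orbit representatives, choose $n_v\in N_0$ such that $\varphi=i_{n_v}$ on $G_v$, with $n_{v_0}=1$. Put $n_{gv}=\varphi(g)n_vg^{-1}\in N_0$. Then, for all $g$ and $v$,
$$\varphi(g)=n_{gv}\,g\,n_v^{-1}.\tag{2}$$

Define a $\varphi$-equivariant map $f:T\to T$ by $f(v)=n_vv$, sending edges to geodesics. By cocompactness, there is $L$ such that $n_v^{-1}n_w$ moves $w$ by at most $L$ whenever $v,w$ are adjacent. We take one $L$ for all generators.

If $v\in T^c$, then $n_v\in Z$ by (2). If $e$ is an edge of $T^c$, then $f(e)$ is fixed by $\varphi(G_e)$. So $f(e)$ lies in $T^c$, and all depths along it are multiples of the depth of $e$.

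Let $q$ be the product of the indices of edge groups in adjacent vertex groups, over the finite graph $T/G$. Put $m_0=q^L$. This number does not depend on $c$ or $n$.

**Lemma 5.3.** *$H$ acts on $W(c,n)$ by automorphisms of level $nm_0$. It therefore acts on $W(c,n)/R_n$ by automorphisms of level $m_0$.*

*Proof.* Suppose that $z\in Z\cap N_0$ moves a vertex $w\in T^c$ by at most $L$. We claim that its image in $W(c,n)$ lies in $R_{nm_0}$.

If $[w,zw]$ lies in a component $D$, then $z\in Z_D\cap N_0$ has trivial image. Otherwise this segment contains a vertex or edge of depth dividing $n$, so all its vertices have depth dividing $nm_0$. The element $z$ belongs to the group generated by the stabilizers of these vertices. This follows by induction on the length, since the segment projects to a closed path in the tree $T/N$, which must backtrack. The claim is proved.

By induction on the distance to $v_0$, all the elements $n_v$ with $v\in T^c$ map into $R_{nm_0}$. By (2), $\varphi$ is trivial modulo $R_{nm_0}$, and it agrees with $i_{n_v}$ on $G_v$.

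Finally let $v\in D$ and $g\in Z_D$. The set $f(D)$ is connected and deep, so $n_vD=n_{gv}D$. Hence $n_v^{-1}n_{gv}\in Z_D\cap N_0$. By (2), $\varphi$ agrees with $i_{n_v}$ on the image of $Z_D$. ∎

Put $\delta=\delta(m_0)$. Proposition 4.1 gives, for all $c$ and $n$:

- (a) the image of $H$ in $\mathrm{Out}(W(c,n))$ is solvable;
- (b) $H^{(\delta)}$ acts on $W(c,n)/R_n$ by inner automorphisms.

The derived length in (a) may depend on $n$. The next lemma uses (b) to remove this dependence.

**Lemma 5.4.** *Elements of $H^{(\delta+2)}$ preserve the translation length in $T$ of every element of $N_0$.*

*Proof.* Fix $c$, and scale $\tau$ so that $\tau(c)=1$. Since $Z/(Z\cap N_0)$ is a central extension of a free group, $\tau$ extends from $Z\cap N$ to a homomorphism $Z\to\mathbb Q$. Its kernel $Z_0$ is $H$-invariant and acts freely on $T^c$.

The group $U=Z/Z_0\langle c\rangle\subset\mathbb Q/\mathbb Z$ acts on the graph $X=T^c/Z_0$. The stabilizer of an edge of depth $k$ is the $k$-torsion subgroup $U[k]$. For each generator $\varphi$, the map $f$ induces a $U$-equivariant map $\bar f:X\to X$. It fixes all vertices, and induces $\varphi$ on $\pi_1(X)=Z_0$.

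Let $X_n$ be obtained from $X$ by collapsing each component of the deep part, and let $X_n^*=X_n/U[n]$. The maps $\bar f$ descend to these graphs. The group $\pi_1(X_n)$ is an $H$-equivariant quotient of the kernel of $W(c,n)\to U$. Likewise $\pi_1(X_n^*)$ is a quotient of the kernel of $W(c,n)/R_n\to U/U[n]$. Since $U$ is abelian, (a) shows that $H$ has solvable image in $\mathrm{Out}(\pi_1(X_n))$, and (b) shows that $H^{(\delta+1)}$ acts trivially on $H_1(X_n^*)$.

The natural map
$$H_1(X_n)\to\bigoplus_{k\mid n}H_1(X_k^*)$$
is injective. Indeed, let $k$ be the smallest depth of an edge in the support of a nonzero cycle. Its edges of depth $k$ remain distinct in $X_k^*$, and its other edges are collapsed. So $H^{(\delta+1)}$ acts trivially on $H_1(X_n)$.

Every finite subgraph of $X_n$ lies in a finite connected subgraph $X'$ invariant under the maps $\bar f$. To see this, enlarge it to a finite connected subgraph $X''$ containing the basepoint and meeting every $U$-orbit of edges. As $U$ is locally finite, the sets $\bar f(X'')$ lie in $U'X''$ for some finite subgroup $U'$. Take for $X'$ the component of $U'X''$ containing $X''$.

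The finitely generated free factor $\pi_1(X')$ is mapped into itself, hence onto itself, by each generator of $H$. The image of $H^{(\delta+1)}$ in $\mathrm{Out}(\pi_1(X'))$ is solvable and acts trivially on homology. It is abelian by (F1). Therefore $H^{(\delta+2)}$ preserves every conjugacy class of $\pi_1(X_n)$, for every $n$.

Any finite subgraph of $X$ embeds in some $X_n$. So $H^{(\delta+2)}$ preserves every conjugacy class of $Z_0$. Finally, an element of $N_0$ is a product of elliptic elements, so it commutes with some nontrivial power $c$ of $c_0$. It then belongs to the corresponding group $Z_0$. ∎

*End of the proof of Theorem 1.2.* If $N_0$ is trivial, so is $H$. Otherwise $N_0$ is a nontrivial normal subgroup acting freely on $T$. It acts minimally and irreducibly, since $T$ is minimal and is not a line.

Let $\varphi\in H^{(\delta+2)}$. A minimal irreducible action is determined by its length function, up to a unique equivariant isometry [12]. By Lemma 5.4, there is a unique isometry $h$ of $T$ with $hz=\varphi(z)h$ for all $z\in N_0$. For $g\in G$, the isometry $\varphi(g)^{-1}hg$ has the same property, so it equals $h$. Thus the class of $\varphi$ lies in $\mathrm{Out}^T(G)$.

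The image of $H$ in $\mathrm{Out}(G)$ therefore has a virtually abelian normal subgroup with solvable quotient. So $E_*$ is a directed union of elementary amenable groups. By Lemma 5.1, $E$ is elementary amenable. ∎

## 6. Further results

### Homomorphisms to $\mathrm{Out}(G)$

*Proof of Corollary 1.3.* There are uncountably many finitely generated groups, so a countable SQ-universal group has uncountably many normal subgroups. The first assertion follows from Theorem 1.2.

If $\Gamma$ is a lattice as in the statement, its normal subgroups are finite and central or have finite index, by the Margulis normal subgroup theorem. There are countably many of them. An infinite quotient of $\Gamma$ contains $F_2$, so it is not elementary amenable. ∎

### The two sides of the alternative

One cannot replace "SQ-universal" by "large" in Theorem 1.1. The group $\mathrm{Out}(BS(2,4))$ contains $F_2$, but has a finite index subgroup generated by Prüfer groups. So none of its finite index subgroups maps onto $\mathbb Z$.

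In Theorem 1.2, small subgroups need not be virtually nilpotent: $\mathrm{Out}(F_2\times\mathbb Z)$ contains $\mathbb Z^2\rtimes GL_2(\mathbb Z)$, hence polycyclic groups of exponential growth. The number $\delta$ in Section 5 depends on the finitely generated subgroup considered, so the argument gives elementary amenability of small subgroups but no uniform bound on derived length.
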